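\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\rel}{\ \mbox{\sc rel}\ }
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Inv}{\operatorname{Inv}}

\begin{document}

\title{COUNTING STATIONARY BRAIDS OF SCALAR PARABOLIC PDE'S}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghrist and Vandervorst proved that an exact scalar parabolic equation on the circle has at least $|P|$ stationary solutions in a bounded proper braid class, where $|P|$ is the number of monomials in the Poincar\'e polynomial $P\neq0$ of the braid index. We raise this bound to $2^{|P|-1}$, with no nondegeneracy hypothesis and under a weaker growth condition.

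We also determine, up to a power of the variable, all polynomials which occur: they are products of linear factors. For each of them the new bound is attained. It is therefore the best bound that can be read from the Betti numbers of the index.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stationary solutions of a parabolic equation
\begin{equation}\label{pde}
u_t=f(x,u,u_x,u_{xx}),\qquad x\in\re/\zed .
\end{equation}
A finite collection $\vv$ of such solutions, of integer periods, forms a closed braid. It may force further solutions $\uu$ which are braided with it in a prescribed way. In \cite{GV} this forcing is measured by a homotopy index $\HH=\HH(\uu\rel\vv)$. We determine how many solutions the Betti numbers of $\HH$ guarantee.

\subsection{Assumptions}

Our standing hypothesis is Nagumo's growth condition \cite{Nag} for the stationary equation.

\medskip\noindent{\bf (h1)}\quad The equation $f(x,u,v,w)=0$ is equivalent to $w=g(x,u,v)$ with $g\in C^1$. For each $R$ there is a continuous $\gamma_R>0$ such that
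\[
|g(x,u,v)|\le\gamma_R(|v|)\quad\text{for }|u|\le R,\qquad \int_0^\infty\frac{s\,ds}{\gamma_R(s)}=\infty .
\]
For multiplicity we add {\em exactness}.

\medskip\noindent{\bf (h2)}\quad The equation $u_{xx}=g$ is the Euler--Lagrange equation of a $C^2$ Lagrangian $L(x,u,v)$, $1$-periodic in $x$, with $\partial_v^2L>0$.

\medskip
The hypotheses (f1) and (f2) of \cite{GV}, uniform parabolicity and sub-quadratic growth, imply (h1). Their gradient hypothesis (f3) implies (h2). Note that (h1) admits quadratic growth.

\subsection{Counting with the braid index}

Let $P_\tau(\HH)=\sum_k\dim H_k(\HH;\Q)\,\tau^k$, and let $|P_\tau(\HH)|$ be its number of nonzero monomials. The main theorem of \cite{GV}, which builds on the discrete theory of \cite{GVV}, gives one stationary solution when $P_{-1}(\HH)\ne0$, and $|P_\tau(\HH)|$ solutions in the exact case. The count rests on Dancer's observation \cite{Dan} that an isolated solution contributes homology in one degree only.

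Later work took the theory to disc maps and vector fields \cite{BGVW,MV,CV}. In particular \cite{BGVW} constructs a braid Floer homology, which gives the sum of the Betti numbers as a bound for generic Hamiltonians, and conjectures that it agrees with the homology of $\HH$. We do not use this conjecture.

The work closest to ours is that of Cotton-Clay \cite{CC1,CC2}. He computed the Floer homology of surface mapping classes from the Nielsen--Thurston form, using the description of fixed point classes by Jiang and Guo \cite{JG}. By a cup-length argument he found the minimal number of fixed points of an area-preserving map. We take from these papers the idea of computing on a normal form and retaining the cap product. Their results concern single fixed points in a Nielsen class. A braid class also prescribes how several periodic orbits wind about themselves and about each other, and a class which is proper for positive diagrams may be collapsible through arbitrary braids. We deal with this by proving that the homology of $\HH$ is a {\em retract} of a local index of the normal form. The tool is Le Calvez's gradient flow for products of positive and negative twist maps \cite{LC}, which was linked with discrete braids in \cite{CV}.

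\subsection{Main results}

Definitions are recalled in \S\ref{s:braids} and \S\ref{s:inv}.

\subsubsection{Stationary solutions}

\begin{theorem}\label{main}
Assume {\bf (h1)}. Let $\vv$ be a stationary braid and $\{\uu\rel\vv\}$ a bounded proper braid class. If $P_{-1}(\HH)\neq0$, the class contains a stationary solution of \eqref{pde}. If {\bf (h2)} holds and $P_\tau(\HH)\ne0$, it contains at least
\[
2^{\,|P_\tau(\HH)|-1}
\]
stationary solutions.
\end{theorem}

\subsubsection{The possible indices}

\begin{theorem}\label{structure}
Let $\{\uu\rel\vv\}$ be a class as in Theorem~\ref{main}, and let $\uu$ have $r$ components. Then $P_\tau(\HH)=0$, or
\begin{equation}\label{form}
P_\tau(\HH)=c\,\tau^s\prod_{i=1}^{\omega}(a_i+b_i\tau),\qquad 0\le\omega\le r,
\end{equation}
with positive integers $c,a_i,b_i$ such that $\min(a_i,b_i)=1$.
\end{theorem}

Here $|P_\tau(\HH)|=\omega+1$, so Theorem~\ref{main} replaces $\omega+1$ solutions by $2^\omega$. Neither theorem can be improved.

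\begin{theorem}\label{sharp}
For any $\omega,c,a_i,b_i$ as above there are an integer $s$, a smooth equation satisfying {\rm (f1)--(f3)} of \cite{GV}, and a bounded proper class with stationary skeleton, such that \eqref{form} holds and the class contains exactly $2^\omega$ stationary solutions.
\end{theorem}

\begin{remark}
For a connected free braid there are at most two monomials, and the bound of \cite{GV} is already optimal. The gain begins at three monomials. Theorem~\ref{sharp} also shows that the sum of the Betti numbers is not a lower bound. The refinement by odd Betti numbers proposed in \cite[\S1.3]{GV} fails for braids with several components, since $c\,\tau^s(1+\tau)$ occurs with two solutions for every $c$.
\end{remark}

Theorem~\ref{sharp} is proved in \S\ref{s:ex}, Theorem~\ref{structure} in \S\ref{s:index}, and Theorem~\ref{main} in \S\ref{s:force}.

\section{Braids}\label{s:braids}

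\subsection{Braid classes}

A {\em braid} is a finite set of $C^1$ functions on $\re$, its {\em strands}, which are permuted by $x\mapsto x+1$ and whose graphs cross transversally. These are the Legendrian braids of \cite{GV}. The cycles of the permutation are the {\em components}. For a fixed {\em skeleton} $\vv$, the class $\{\uu\rel\vv\}$ is the $C^1$ path component of $\uu$ among the {\em free} braids $\uu'$ for which $\uu'\cup\vv$ is a braid. It is {\em bounded} if its strands are uniformly bounded. It is {\em proper} if no path in it converges in $H^1$ to a collection in which a free strand coincides with another strand.

A bounded class has at least two skeletal strands. We place the origin so that all crossings of $\vv$ occur at irrational $x$. The values of $\vv$ at each grid point $i/d$ are then distinct.

\subsection{Discrete braids and the comparison principle}

Let $d\ge3$, and let the components of $\uu$ have periods $n_1,\dots,n_r$. Choose a strand $u^j$ in each and record its values at the points $i/d$. This gives a point of
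\[
E=\prod_{j=1}^r\re^{\zed/n_jd}.
\]
It is defined up to the finite group $\Gamma$ generated by shifting one $u^j$ by $d$ sites and by permuting components of equal period. Let $n$ be a common period of all strands. The {\em differences} of $u\in E$ are the vectors $y\in\re^{\zed/nd}$ obtained by subtracting two distinct strands, at least one of them free. We call $u$ {\em collapsed} if some difference is zero.

We allow each edge $(i,i+1)$ to carry a sign $\epsilon_i=\pm1$. The signs are $d$-periodic, with an even number of minus signs per period. Before \S\ref{s:index} we apply this only with all signs positive. If $y$ has no zero entry, put
\[
z(y)=\sum_{i\,:\,y_iy_{i+1}<0}\epsilon_i .
\]
For any $y$, let $z_-(y)$ and $z_+(y)$ be the lower and upper limits of $z$ at $y$. They agree exactly when $y_i=0$ implies $\epsilon_{i-1}\epsilon_iy_{i-1}y_{i+1}<0$. We then call $y$ {\em regular} and write $z(y)$. Let $\cro_\pm(u)$ be the sum of $z_\pm$ over the differences of $u$. A point is regular if its differences are, and we then write $\cro(u)$. A {\em discrete class} is a component of the set of regular points.

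We use the discrete Sturm theorem \cite{Smi,MPS,LC}. The change of variables $y_i\mapsto\pm y_i$ reduces it to the case of positive signs.

\begin{lemma}\label{sturm}
Let $y\ne0$ solve $\dot y_i=a_iy_{i-1}+b_iy_i+c_iy_{i+1}$, with continuous coefficients satisfying $\epsilon_{i-1}a_i>0$ and $\epsilon_ic_i>0$. Then $y(t)$ is regular except at isolated times, and $z_+(y(t))\le z_-(y(s))$ for $t>s$.
\end{lemma}

A {\em parabolic flow} $\Phi$ on $E$ is given by $\dot u^j_i=\R_i(u^j_{i-1},u^j_i,u^j_{i+1})$. Here the $\R_i$ are $d$-periodic in $i$, Lipschitz and $C^1$, with $\epsilon_{i-1}\partial_1\R_i>0$ and $\epsilon_i\partial_3\R_i>0$, and the skeleton is stationary. Lemma~\ref{sturm} applies to the differences, so
\begin{equation}\label{mono}
\cro_+(\Phi^tu)\le\cro_-(u)\qquad\text{if $t>0$ and $u$ is not collapsed.}
\end{equation}
In particular, an orbit segment which starts with $\cro_+\le k$ and ends with $\cro_-\ge k$ lies in a single class.

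A symmetric matrix $\J$ is a {\em Jacobi matrix} if $\dot y=-\J y$ has the form in Lemma~\ref{sturm}. Applying the lemma to sums of eigenvectors gives the following facts.
\begin{itemize}
\item Eigenvectors are regular, and their value of $z$ is a nondecreasing function of the eigenvalue.
\item A nonzero combination of eigenvectors with $\ell\le z\le\ell'$ has $\ell\le z_-\le z_+\le\ell'$.
\item The eigenvectors with a given value of $z$ span at most a plane, because a regular vector has $(y_0,y_1)\ne0$.
\end{itemize}

\subsection{Discretization}

The next lemma is proved in Appendix~\ref{a:est} by the method of broken geodesics; compare \cite{MV}.

\begin{lemma}\label{disc}
Under the hypotheses of Theorem~\ref{main}, and for all large $d$, the discrete class $C$ of $\uu$ is bounded and its closure contains no collapsed point. There is a parabolic flow $\Phi$ whose equilibria in $C$ are the discretizations of stationary solutions in $\{\uu\rel\vv\}$. Under {\bf (h2)} it is the negative gradient flow of a sum of actions, one for each component.
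\end{lemma}

\section{Braid invariants}\label{s:inv}

\subsection{Homology with supports}

All homology is rational. If $Y\cap X$ is closed in $X$, write $H(X|Y)=H_*(X,X\setminus Y)$. By excision this depends only on a neighborhood of $Y$ in $X$. Hence, if $Y\cap X$ lies in an open subset $G$ of the ambient space, $H^*(G)$ acts by cap product.

A map $h:X\to X'$ with $h^{-1}(Y')\subset Y$ induces $H(X|Y)\to H(X'|Y')$. This homomorphism depends only on the germ of $h$ along $h^{-1}(Y')$. It is $H^*(G)$-linear if that germ is obtained by following orbits of a flow inside $G$.

\subsection{The index of a braid class}

Let $\C$ be a union of $\Gamma$-translates of $C$, and let $k$ be its crossing number. Put
\[
N=\overline{\C},\qquad N^-=N\cap\{\cro_-<k\},\qquad N^+=N\cap\{\cro_+>k\}.
\]
By \cite{GVV}, $N$ is an isolating block for every parabolic flow, with exit set $N^-$ and entrance set $N^+$. Write $H(\C)=H_*(N,N^-)$.

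The index $\HH$ is the image of $N/N^-$ in the space of unlabeled braids. It does not depend on the sufficiently fine equidistant grid used \cite[Thm.~19, Prop.~27]{GVV}. Thus, if $\Gamma_0\subset\Gamma$ is a subgroup containing the stabilizer of $C$, and $\C=\Gamma_0C$, then
\begin{equation}\label{invts}
P_\tau(\HH)\ \text{ is the Poincar\'e polynomial of }\ H(\C)^{\Gamma_0}.
\end{equation}

Let $\bar\Phi$ be the flow $\Phi$ stopped on $N^-$. For $t>0$ put $A_t=\bar\Phi^t(N)$ and $B_t=N\cap\Phi^{-t}(N)$, and set
\[
A=A_1,\qquad A^-=N^-,\qquad B=B_1,\qquad B^+=B\cap N^+ .
\]
The sets $A\setminus A^-$ and $B\setminus B^+$ lie in $\C$. The homotopy $\bar\Phi$ and excision show that inclusions induce isomorphisms
\begin{equation}\label{AB}
H(\C)\cong H_*(A,A^-)\cong H(E\setminus B^+|B)=H(\C|B).
\end{equation}
So $H(\C)$ is a module over $H^*(\C)$. In the same way it equals $H(A_t|B_t)$ for every $t$. The sets $A_t\cap B_t$ shrink to the maximal invariant set $\Inv\C$, a compact subset of $\C$. Therefore
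\begin{equation}\label{support}
\text{a class which vanishes near $\Inv\C$ acts as zero on $H(\C)$.}
\end{equation}

\subsection{The index of a critical set}

A {\em twist map} of sign $\epsilon$ is a diffeomorphism $(q,p)\mapsto(q',p')$ of $\re^2$ given by $p=-\partial_1S(q,q')$ and $p'=\partial_2S(q,q')$, where $\epsilon\,\partial_1\partial_2S<0$. Consider a periodic chain of smooth twist maps with product $\varphi$. Fixed points of $\varphi^n$ correspond to critical points of the action $\sum S_i(u_i,u_{i+1})$ over $n$ periods. The Hessian is a Jacobi matrix, and its kernel corresponds to $\ker(D\varphi^n-I)$.

Call an isolated component $F$ of $\Fix\varphi^n$ {\em tame} if it is a point, a smooth circle or a compact smooth subsurface, and the nullity $\nu$ is constant on it. Let $M(F)$ be its homology Conley index for the negative gradient flow of the action.

\begin{lemma}\label{local}
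If $F$ is tame, then either $M(F)$ is concentrated in one degree, or $H^1(F)\neq0$ and, up to a shift, $M(F)$ is one of the $H^*(F)$-modules
\[
\text{\rm(I)}\quad H_*(F),\qquad\qquad\text{\rm(II)}\quad H^{-*}(F).
\]
Let $x\in F$. In case {\rm(I)} the bottom degree is generated by a small disc about $x$ in the negative eigenspace of the Hessian. In case {\rm(II)} the top degree is detected by intersection with such a disc in the positive eigenspace. If $\nu=1$, cases {\rm(I)} and {\rm(II)} occur together.
\end{lemma}

\begin{proof}
There is a $\nu$-manifold $Z\supset F$ tangent to the kernel along $F$. For $\nu=2$ take the sequences defined by orbit segments starting near $F$. Otherwise take $F$ itself or an arc. By the Morse lemma with parameters, the action near $F$ is a {\em reduced function} on $Z$ plus a nondegenerate quadratic form in the normal directions. So $M(F)$ is a shift of $H_*(S,S^-;\mathfrak o)$. Here $S$ is a connected isolating block for $F$ in $Z$, and $\mathfrak o$ is the orientation system of the negative bundle.

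The cases $\nu\le1$ follow at once. Let $\nu=2$, so that $S$ is a planar surface with boundary. Degree $0$ occurs only if $S^-=\emptyset$ and $\mathfrak o$ is trivial. Degree $2$ occurs only if $S^-=\partial S$ and $\mathfrak o$ is trivial. In these two cases $F$ is a local minimum, respectively maximum, of the reduced function. The forward or backward flow then shrinks $S$ to $F$, and we obtain $H_*(F)$, respectively $H^{2-*}(F)$. The statements about discs describe the Thom isomorphism.
\end{proof}

\section{Examples: attaining the bound}\label{s:ex}

We prove Theorem~\ref{sharp}, beginning with one free strand. Fix $m\ge1$ and a small $\delta>0$, and let $\zeta$ be a complex coordinate. Consider the following surfaces and functions.
\begin{itemize}
\item[(a)] $S=\{\delta\le|\zeta^{m+1}-1|\le1/\delta\}$ and $K=|\zeta^{m+1}-1|^2$. The only critical point is $0$, and the gradient has degree $-m$ there.
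\item[(b)] $S=\{|\zeta^{m+1}-1|\ge\delta\}\cup\{\infty\}$, moved into the plane by a M\"obius map, and $K=\pm|\zeta^{m+1}-1|^{-2}$. There are two critical points, and $S$ has $m$ holes.
\end{itemize}
Multiply $K$ by a small constant, so that its nonconstant Hamiltonian orbits in $S$ have periods greater than one. Slow the flow near $\partial S$, by reparametrizing the values of $K$, so that each boundary circle has an integer period $T\ge2$. Extend $K$ to the plane with support in $\{|z|<\rho\}$, where $z=(q,p)$.

Let $\kappa$ be a large integer and $R_x$ the flow of $\pi\kappa|z|^2$. Put
\[
\mathcal H(x,z)=\pi\kappa p^2+V(q)+K(R_x^{-1}z),
\]
where $V=\pi\kappa q^2$ for $|q|\le\rho$, $V''$ is bounded, and $V'(\pm2\rho)=0$. Then $\mathcal H$ is uniformly convex in $p$. Its Legendre transform $L$ gives an equation $u_t=\frac{d}{dx}\partial_vL-\partial_uL$ satisfying (f1)--(f3). On $\{|z|\le\rho\}$ the stationary flow is $R_x\circ\phi_K^x$, where $\phi_K$ is the flow of $K$.

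Let $\vv$ consist of the constants $\pm2\rho$ and one orbit from each circle of $\partial S$. Let $S_0\subset\operatorname{int}S$ be a slightly smaller copy of $S$, bounded by level curves. For $z\in S_0$ let $u_z(x)$ be the $q$-coordinate of $R_xz$. For large $\kappa$ these strands are transverse to $\vv$. They therefore lie in one class, and in one discrete class when $d$ is large. The constants make the class bounded. It is proper because the constants are the only skeletal strands of period one, and $u_z$ must cross strands lying in $|u|<\rho$.

Two stationary solutions cross twice for each turn of their difference in the phase plane. Compare a $1$-periodic solution with the skeletal orbit on a boundary circle of period $T$. Over $[0,T]$ the winding number is $\kappa T\pm1$ if the solution starts inside the circle. It is a multiple of $T$ if the solution starts outside, since the skeletal orbit can then be deformed within its disc to a loop of period one. So the solutions in our class start in $S$. They are exactly the $u_z$ with $z$ a critical point of $K$: one in case (a), two in case (b).

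In case (a) the index is that of the single solution. It lies in one degree by Lemma~\ref{local}. Its Euler characteristic is, up to sign, the fixed point index $-m$. Hence $P_\tau=m\tau^s$.

In case (b) we may compute the index with another equation having the same skeleton. Reparametrize the values of $K$, only slowing its flow, to get $K_0$ with the following properties on $S$: it vanishes on $S_0$, it has one sign and no critical point outside $S_0$, and it has the same flow as $K$ near $\partial S$. We take $\kappa$ large enough for $K_0$ as well. The critical set in the class is now $S_0$.

Along the family $\sigma K_0$, $0\le\sigma\le1$, the Hessian on $S_0$ does not change. At $\sigma=0$ the reduced function is constant. Its negative bundle extends over a disc, so is trivial. The $\sigma$-derivative of the reduced function is $-\int K_0\,dx$ along a broken orbit near $S_0$, and so has one sign. Thus $S_0$ is a local minimum for one choice of sign in (b) and a local maximum for the other. The proof of Lemma~\ref{local} gives $P_\tau=\tau^s(1+m\tau)$ and $P_\tau=\tau^s(m+\tau)$, respectively.

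Finally, place one example of type (a), with $m=c$, and $\omega$ examples of type (b) in disjoint horizontal strips. Use a common $\kappa$ and join the potentials $V$. The class with one free strand in each strip is the product of the individual classes. Both the polynomials and the numbers of solutions multiply. \qed

\section{Proofs: Computing the index}\label{s:index}

Let $C$ and $\Phi$ be given by Lemma~\ref{disc}.

\subsection{A normal form}

Define generating functions
\[
S_i(a,a')=\tfrac12(a'-a)^2+\tfrac12a^2+g_i(a)\chi(a'/R).
\]
Here $\chi$ is a cutoff equal to $1$ near $0$. The $g_i$ are smooth, compactly supported and $d$-periodic in $i$. Their derivatives at the distinct skeletal values are chosen to make the skeleton stationary. For large $R$ these functions generate positive twist maps $T_i$. Outside a compact set each $T_i$ is the hyperbolic linear map $(q,p)\mapsto(2q+p,q+p)$. The skeleton gives a finite invariant set $P$ of $T=T_{d-1}\cdots T_0$.

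Let $\varphi$ be a diffeomorphism preserving $P$, and let $\tilde\varphi$ be a lift of $\varphi^l$ to the universal cover of $\re^2\setminus P$. A fixed point $z$ of $\varphi^l$ is {\em attached} to $\tilde\varphi$ if $\tilde\varphi$ fixes a point above $z$ or, when $z\in P$, a cusp above $z$. The following lemma is proved in Appendix~\ref{a:nf}.

\begin{lemma}\label{model}
There is an area-preserving $\psi$, joined to the identity by a compactly supported area-preserving isotopy fixing $P$, such that $\varphi=T\psi$ has these properties for $l\in\{n_1,\dots,n_r\}$.
\begin{enumerate}
\item $\Fix\varphi^l$ has finitely many components, all tame. Every bounded complementary region of a component meets $P$.
\item The points attached to any one lift of $\varphi^l$ lie in one component.
\end{enumerate}
\end{lemma}

\subsection{Folding}

Write $\psi=\psi_m\cdots\psi_1$ with $m$ even, where each $\psi_i$ is area-preserving, compactly supported, fixes $P$ and is $C^1$-close to the identity. Then $T_0\psi_i$ is a positive twist map. In every period replace $T_0$ by the chain
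\[
T_0\psi_1,\ \ T_0^{-1},\ \ T_0\psi_2,\ \ T_0^{-1},\ \ \dots,\ \ T_0\psi_m,\ \ T_0^{-1},\ \ T_0 ,
\]
with signs $+,-,\dots,-,+$. The product over a period is now $\varphi$. There are $2m$ new sites between the old sites $0$ and $1$, and the old sites keep their names.

Let $E'$ be the new configuration space. Let $e:E\to E'$ be the linear map which replaces $u_0,u_1$ by $u_0,u_1,u_0,u_1,\dots,u_0,u_1$ in each period. The skeleton of the new chain is $e(\vv)$. The map $e$ commutes with $\Gamma$, sends regular points to regular points, and preserves $\cro$.

Let $W$ be the total action on $E'$. Its negative gradient flow $\Psi$ is parabolic. We have $\nabla W=\nabla Q+O(1)$, where $Q$ is the quadratic action of the chain of linear maps. The form $Q$ is nondegenerate because the product of these maps is hyperbolic. Hence the critical set is compact, and a half-orbit on which $W$ is bounded converges to one of its components.

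Let $\Lambda\subset E'$ consist of the vectors supported on the new sites. The linear maps along one fold multiply to a twist map, so $Q|_\Lambda$ is nondegenerate. Also $e(u)$ is the critical point of $Q$ on $e(u)+\Lambda$. Split $\Lambda=\Lambda_-\oplus\Lambda_+$ into the negative and positive spectral subspaces of $Q|_\Lambda$.

\begin{lemma}\label{slices}
If $u\in E$ is regular and $w_\pm\in\Lambda_\pm$, then
\[
\cro_+(e(u)+w_-)\le\cro(u)\le\cro_-(e(u)+w_+).
\]
\end{lemma}

\begin{proof}
Consider the negative gradient flow of $Q$ with the old sites frozen. It fixes $e(\vv)$. On differences it is the limit, as $\eta\downarrow0$, of the linear flows in which the old sites move with their speed multiplied by $\eta$. Lemma~\ref{sturm} and lower semicontinuity show that it does not increase $z_-$. Since it acts by homeomorphisms and $z_+$ is the upper limit of $z_-$, it does not increase $z_+$ either. The orbit of $e(u)+w_-$ tends to the regular point $e(u)$ in backward time. That of $e(u)+w_+$ does so in forward time.
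\end{proof}

Let $C'\subset E'$ be the class containing $e(C)$. It need not be bounded or proper.

\begin{lemma}\label{nielsen}
The critical points of $W$ in $\overline{C'}$ lie in a single component $F=F_1\times\dots\times F_r$ of the critical set, where $F_j$ is a component of $\Fix\varphi^{n_j}$.
\end{lemma}

\begin{proof}
Fix $j$, write $u=u^j$, and number the maps of the new chain consecutively as $T'_i$. Let $z_i$ be the point above $u_i$ whose image under $T_i'$ lies above $u_{i+1}$. Join $T'_{i-1}z_{i-1}$ to $z_i$ by a vertical segment.

Suppose this vertical line contains a skeletal point, and let $y$ be the corresponding difference, so that $y_i=0$. Then $z_i$ lies above that point exactly when $\epsilon_iy_{i+1}>0$. Likewise $T'_{i-1}z_{i-1}$ lies above it exactly when $\epsilon_{i-1}y_{i-1}<0$. For regular $y$ these conditions agree, so the segment misses the skeleton.

Carried forward to the end of the $n_j$ periods, the segments form a path in $\re^2\setminus P$ from $\varphi^{n_j}z_0$ to $z_0$. The path varies continuously on $C'$. It therefore determines one lift of $\varphi^{n_j}$, up to conjugation by deck transformations. As $u$ tends to a critical point, the path shrinks to the corresponding fixed point, which is thus attached to this lift. Now apply Lemma~\ref{model}(2).
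\end{proof}

If $\overline{C'}$ contains no critical point, take $F=\emptyset$. Let $\Gamma_0$ be the stabilizer of $F$ in $\Gamma$; it contains the stabilizer of $C$. Put $\C=\Gamma_0C$ and $\C'=\Gamma_0C'$. All critical points in $\overline{\C'}$ lie in $F$.

The set $F$ may contain collapsed points. The next lemma is what makes this harmless. We write $W^s(F)$ and $W^u(F)$ for the stable and unstable sets of $F$.

\begin{lemma}\label{gap}
Let $a\in W^s(F)$ and $b\in W^u(F)$ be non-collapsed. Fix a pair of strands. Let $\ell$ be the eventual value of $z$ for their difference along the forward orbit of $a$, and $\ell'$ that along the backward orbit of $b$. Then $\ell\ge\ell'$. In particular $\cro_-(a)\ge\cro_+(b)$.
\end{lemma}

\begin{proof}
Along an orbit $u(t)$ the difference solves $\dot y=-\J(u(t))y$. Here $\J(u)$ is the Hessian of the action over $n$ periods, averaged along the segment between the two strands.

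On the forward orbit of $a$ the difference is bounded. So there are times $t_i\to\infty$ with $\lim|y(t_i+1)|/|y(t_i)|\le1$. A subsequence of $y(t_i+\cdot)/|y(t_i)|$ converges to a solution $\eta$ of $\dot\eta=-\J(x)\eta$ for some $x\in F$. It satisfies $|\eta(1)|\le|\eta(0)|$, and $z(\eta)=\ell$ at regular times. The largest eigenvalue occurring in $\eta$ is therefore nonnegative. Letting $t\to-\infty$ shows that its eigenvector has $z=\ell$. Symmetrically, some $\J(x')$ with $x'\in F$ has an eigenvector with $z=\ell'$ and nonpositive eigenvalue.

If both strands are constant on $F$, then $\J(x)=\J(x')$, and so $\ell\ge\ell'$. Otherwise $\J(x)$ is singular for every $x\in F$. Indeed, its kernel contains the difference $y(x)$; and if $y(x)=0$, then $\J(x)$ is the Hessian at a non-isolated critical point. The value of $z$ on the kernel is locally constant in $x$, and hence equals a constant $\ell_0$ on $F$. We conclude that
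\begin{equation}\label{ell}
\ell\ge\ell_0\ge\ell' .\qedhere
\end{equation}
\end{proof}

\subsection{Localization}

Consider the pairs $(j,\beta)$, with $v^\beta$ a skeletal strand, such that $(u_1^j,u_2^j)\neq(v_1^\beta,v_2^\beta)$ everywhere on $F$. Let $G$ be the open set, in $E$ or in $E'$, defined by these inequalities. It contains $F$ and all regular points. Each pair gives a {\em winding class} in $H^1(G)$, that of $(u_1^j,u_2^j)$ about $(v_1^\beta,v_2^\beta)$.

The coordinates $(u^j_1,u^j_2)$ determine a point of the phase plane. By Lemma~\ref{model}(1) and Alexander duality, the winding classes of the $j$th component span $H^1(F_j)$. The flow $\Psi$ is a product, so the index of $F$ is
\[
M(F)=M(F_1)\otimes\dots\otimes M(F_r).
\]

\begin{proposition}\label{retract}
Suppose $H(\C)\neq0$. Then $F\ne\emptyset$ and, after a shift of degree, there are maps $\iota:H(\C)\to M(F)$ and $\pi:M(F)\to H(\C)$ with $\pi\iota=\mathrm{id}$. They commute with $\Gamma_0$ and with the winding classes.
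\end{proposition}

\begin{proof}
All sets below are chosen $\Gamma_0$-invariant.

\smallskip\noindent{\em Step 1: linked pairs.}
For balls $D_\pm\subset\Lambda_\pm$ about $0$, define pairs in $E'=e(E)\oplus\Lambda_-\oplus\Lambda_+$ by
\begin{align*}
(A',A'^-)&=(e(A),e(A^-))\times(D_-,\partial D_-)\times\{0\},\\
(B',B'^+)&=(e(B),e(B^+))\times\{0\}\times(D_+,\partial D_+).
\end{align*}
They contain no collapsed point. At infinity $W$ tends to $-\infty$ on $e(A)+\Lambda_-$ and to $+\infty$ on $e(B)+\Lambda_+$. Take $D_-$ so large that $W$ on $e(A)+\partial D_-$ is less than all critical values and less than $\inf_{e(B)+\Lambda_+}W$. Choose $D_+$ symmetrically.

Points of $A^-$ are limits of regular points with $\cro<k$, and points of $B^+$ are limits of regular points with $\cro>k$. So Lemma~\ref{slices} gives
\begin{equation}\label{ineq}
\begin{aligned}
\cro_+&\le k\ \text{ on }e(A\setminus A^-)+D_-,&\qquad \cro_-&<k\ \text{ on }e(A^-)+D_-,\\
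\cro_-&\ge k\ \text{ on }e(B\setminus B^+)+D_+,&\qquad \cro_+&>k\ \text{ on }e(B^+)+D_+ .
\end{aligned}
\end{equation}
By \eqref{mono} and the choice of the balls, no orbit segment runs from $A'^-$ to $B'$, or from $A'$ to $B'^+$. Moreover, every segment from $A'$ to $B'$ is regular and lies in one class.

Hence for each $t_0$ the set
\[
Z=\{a\in A'\cap\C':\ \Psi^ta\in B'\text{ for some }t\in[0,t_0]\}
\]
is a compact subset of $A'\setminus A'^-$. For $t\le t_0$ let $h_t$ be the composition
\[
H_*(A',A'^-)\longrightarrow H(A'\cap\C'|Z)\xrightarrow{\ \Psi^t\ }H(E'\setminus B'^+|B').
\]
By homotopy invariance it is independent of $t$ and $t_0$. Since $A'\cap B'=e(A\cap B)\subset\C'$, the map $h_0$ is induced by inclusion. It is thus the isomorphism \eqref{AB}, shifted by $\dim\Lambda_-$.

We identify both ends of $h_0$ with $H(\C)$. This respects the winding classes, which involve only old sites. They act on $H_*(A',A'^-)$ because it is the limit of the groups $H(A'|Y)$ over compact $Y\subset A'\setminus A'^-\subset G$.

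\smallskip\noindent{\em Step 2: long segments.}
As $h_t\ne0$, there are arbitrarily long segments in $\C'$ from $A'$ to $B'$. The action is uniformly bounded on them. Therefore, as the length tends to infinity, their initial points accumulate only in $W^s(F)$ and their final points only in $W^u(F)$. In particular $A'\cap W^s(F)$ and $B'\cap W^u(F)$ are nonempty.

For any $a$ in the first set and $b$ in the second, Lemma~\ref{gap} and \eqref{ineq} give
\begin{equation}\label{equal}
k\ge\cro_-(a)\ge\cro_+(b)\ge k .
\end{equation}
It follows that $a\notin A'^-$ and $b\notin B'^+$. Also, the forward orbit of $a$ and the backward orbit of $b$ are regular, with $\cro=k$.

Let $c_0$ be the value of $W$ on $F$, and put
\[
Y_A=A'\cap\C'\cap W^s(F),\qquad Y_B=B'\cap\C'\cap W^u(F).
\]
These sets are compact. Indeed, the forward orbit of a limit point of $Y_A$ stays in $\overline{\C'}\cap\{W\ge c_0\}$, so it converges to $F$. The limit point is then regular, and so belongs to $\C'$. The same argument applies to $Y_B$. The initial and final points of long segments in $\C'$ accumulate only in $Y_A$ and $Y_B$.

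\smallskip\noindent{\em Step 3: factoring $h_t$.}
Take a small $\delta>0$ and a small neighborhood $U$ of $F$. Let $X$ be the part of the closure of $\Psi^{[0,\infty)}(U)$ on which $W\ge c_0-\delta$, and let $X^-=X\cap\{W=c_0-\delta\}$. Then $X\subset G$, and $(X,X^-)$ is an index pair for $F$. Let $\bar\Psi$ be the flow stopped at the level $c_0-\delta$.

The forward orbits of $Y_A$ and the backward orbits of $Y_B$ converge to $F$ uniformly, inside $\C'$. So there are a time $s$, a compact neighborhood $A_*$ of $Y_A$ in $A'\setminus A'^-$, and a compact neighborhood $B_*$ of $Y_B$ in $B'\setminus B'^+$, such that
\[
\Psi^s(A_*)\cup\Psi^{-s}(B_*)\subset X\setminus X^-,
\]
and the intervening segments lie in $\C'$. Let $A_{**}$ be a compact neighborhood of $Y_A$ in the interior of $A_*$. Let $\partial B_*$ be the frontier of $B_*$ in $B'$.

The closure of $A_*\setminus A_{**}$ misses $W^s(F)$, and $\partial B_*$ misses $W^u(F)$. For large $t$ we therefore have maps of pairs
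\begin{align*}
\bar\Psi^t&:(A_*,A_*\setminus A_{**})\to(X,X^-),\\
\Psi^s\bar\Psi^t&:(X,X^-)\to(E'\setminus\partial B_*,E'\setminus B_*).
\end{align*}
Define $\iota$ as the first map, preceded by $H_*(A',A'^-)\to H(A_*|A_{**})$. Define $\pi$ as the second, followed by the map $H(E'\setminus\partial B_*|B_*)\to H(E'\setminus B'^+|B')$ given by excision and inclusion. Near the relevant supports both maps follow orbits inside $G$. They therefore commute with the winding classes.

For large $t$, every segment of length $2t+s$ in $\C'$ from $A'$ to $B'$ starts in the interior of $A_{**}$ and ends in the interior of $B_*$. It stays above the level $c_0-\delta$ up to time $2t$, so $\bar\Psi$ does not stop it. Thus $\pi\iota$ and $h_{2t+s}$ are induced by the same germ along the same set. Hence $\pi\iota=h_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{structure}}

By \eqref{invts} we may assume $H(\C)\ne0$. Let $J$ be the set of those $j$ for which $M(F_j)$ is not concentrated in one degree. Write
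\[
M(F)=M_J\otimes V_0,\qquad M_J=\bigotimes_{j\in J}M(F_j).
\]
The space $V_0$ lies in a single degree.

\begin{lemma}\label{split}
The projection $\iota\pi$ has the form $1\otimes e_0$. Hence $H(\C)\cong M_J\otimes V$, where $V=e_0V_0\neq0$.
\end{lemma}

\begin{proof}
For $j\in J$ the winding classes generate the algebra $H^*(F_j)=\Q\oplus H^1(F_j)$. By Lemma~\ref{local}, $M(F_j)$ is its regular module or the dual of that module. In both cases the endomorphisms of $M(F_j)$ are given by the algebra itself. So an endomorphism of $M(F)$ commuting with the winding classes lies in $\bigotimes_{j\in J}H^*(F_j)\otimes\operatorname{End}V_0$. Cohomology classes of positive degree lower the homological degree, and $\operatorname{End}V_0$ preserves it. An endomorphism of degree zero therefore lies in $1\otimes\operatorname{End}V_0$.
\end{proof}

\begin{lemma}\label{distinct}
No element of $\Gamma_0$ carries a component $j\in J$ to a different component.
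\end{lemma}

\begin{proof}
Otherwise, after relabeling, $F_j=F_l$ with $j\ne l$, both in $J$. Consider the difference $y=u^j-u^l$ over $n_j$ periods. Let $x\in F_j$, and let $\ell_0$ be the value of $z$ on the kernel of the Hessian at $x$. The totals in \eqref{equal} agree, so equality holds in Lemma~\ref{gap} for every pair of strands. By \eqref{ell}, $z(y)=\ell_0$ on $Y_A$ and $Y_B$. The same then holds on $A_*$ and $B_*$, which we may take small.

The eigenvectors with $z=\ell_0$ span at most a plane, and this plane contains the kernel. By Lemma~\ref{local}, one of the following holds:
\begin{itemize}
\item $M(F_j)$ is of type (I), and all eigenvectors with negative eigenvalue have $z<\ell_0$;
\item $M(F_j)$ is of type (II), and all eigenvectors with positive eigenvalue have $z>\ell_0$.
\end{itemize}

In the first case let $D$ be the negative disc at $x$. When $u^j,u^l\in D$, we have $y=0$ or $z_+(y)<\ell_0$. This persists under the forward flow, so such points never reach $B_*$. Thus $\pi$ vanishes on all tensors whose $j$th and $l$th factors have bottom degree.

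In the second case let $D$ be the positive disc. When $u^j,u^l\in D$, we have $y=0$ or $z_-(y)>\ell_0$, and this persists under the backward flow. Such points are never reached from $A_*$. Thus elements of the image of $\iota$ have no component whose $j$th and $l$th factors have top degree.

Both conclusions contradict Lemma~\ref{split}.
\end{proof}

It follows that $\Gamma_0=\prod_{j\in J}\Gamma_j\times\Gamma'$. Here $\Gamma_j$ is the group of shifts preserving $F_j$, and $\Gamma'$ acts on the remaining components. Since $\iota$ and $\pi$ are equivariant,
\[
H(\C)^{\Gamma_0}\cong\bigotimes_{j\in J}M(F_j)^{\Gamma_j}\otimes V^{\Gamma'} .
\]
Each $M(F_j)^{\Gamma_j}$ lies in two consecutive degrees, and in one of them it has dimension at most one. By \eqref{invts}, $P_\tau(\HH)$ is zero or has the form \eqref{form}, with
\begin{equation}\label{omega}
\omega\le|J|\le r .
\end{equation}
This proves Theorem~\ref{structure}. \qed

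\section{Proofs: Forcing stationary solutions}\label{s:force}

We now prove Theorem~\ref{main}. If $P_{-1}(\HH)\neq0$, every parabolic flow has an equilibrium in $C$, by \cite{GVV}; see also \cite[\S4]{GV}. Lemma~\ref{disc} then gives the first assertion.

Assume (h2) and $P_\tau(\HH)\ne0$. We may suppose that the gradient flow $\Phi$ has finitely many equilibria in $\C$. Every orbit in $\Inv\C$ then has limits at $t=\pm\infty$.

\begin{lemma}\label{moving}
There is an orbit $u(t)$ in $\Inv\C$ whose components $u^j$, $j\in J$, are all nonstationary.
\end{lemma}

\begin{proof}
For each $j\in J$ choose a winding class $\theta_j$ of the $j$th component which is nonzero on $F_j$. By Lemmas~\ref{local} and~\ref{split}, the product $\prod_{j\in J}\theta_j$ acts nontrivially on $H(\C)$.

Let $Y_j\subset\Inv\C$ be the set on which the $j$th component is stationary. On $Y_j$ this component is that of an equilibrium in $\C$, so it takes finitely many values. Hence $\theta_j$ vanishes on a neighborhood of $Y_j$. If the $Y_j$ covered $\Inv\C$, the product would vanish near $\Inv\C$, contrary to \eqref{support}. When $J$ is empty this argument says that $\Inv\C\ne\emptyset$.
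\end{proof}

The components of $\Phi$ are uncoupled. So for any $s_1,\dots,s_r$ the curve
\[
t\longmapsto\bigl(u^1(t+s_1),\dots,u^r(t+s_r)\bigr)
\]
is again an orbit, with the same two limits as $u(t)$. Its crossing number is $k$ near both ends. By \eqref{mono} it lies in $\C$, and hence in the compact set $\Inv\C$. Letting each $s_j$ tend to $+\infty$ or $-\infty$, we find that every {\em corner}
\[
u_\sigma=\bigl(u^1(\sigma_1\infty),\dots,u^r(\sigma_r\infty)\bigr),\qquad\sigma\in\{+,-\}^r,
\]
is an equilibrium in $\C$.

Suppose $\sigma_j\ne\sigma_j'$ for some $j\in J$. We claim that $u_\sigma$ and $u_{\sigma'}$ are different as unlabeled braids. If they were equal, $u^j(\sigma_j\infty)$ would be a shift of some $u^l(\sigma'_l\infty)$. The two limits of $u^j$ have different actions, so $l\neq j$. The corner obtained from $\sigma'$ by changing its $j$th sign would then be collapsed. This is impossible in $\C$.

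We have found $2^{|J|}$ distinct stationary braids, and they lie in $\{\uu\rel\vv\}$ by Lemma~\ref{disc}. By \eqref{omega},
\[
2^{|J|}\ge2^\omega=2^{|P_\tau(\HH)|-1}.
\]
This proves Theorem~\ref{main}. \qed

\section{Concluding remarks}

{\it Individual classes.} Theorem~\ref{sharp} attains the bound for each possible polynomial, up to a power of $\tau$. It does not assert that every given class admits an equation with exactly that many solutions, and we have not proved this. One would need to realize a perturbation of the normal form by positive twist maps alone.

\smallskip
{\it Coefficients.} Rational coefficients are used to pass from labeled to unlabeled braids in \eqref{invts}. We make no claim about torsion in the homology of $\HH$.

\smallskip
{\it Periodic solutions.} Theorem~\ref{structure} does not require exactness. It shows that a nonzero $P_\tau(\HH)$ has vanishing Euler characteristic precisely when one of its linear factors is $1+\tau$. These are the only classes with $P_\tau(\HH)\neq0$ in which time-periodic solutions can replace all stationary ones.

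\appendix

\section{Estimates: broken solutions}\label{a:est}

We prove Lemma~\ref{disc}. Choose $R$ larger than $|u|$ on the skeleton and on the class. Choose $K$ with $\int_0^Ks\,ds/\gamma_R(s)>2R$. Consider any modification of the stationary equation outside $\{|u|\le R,\ |u_x|\le K\}$.

A periodic solution of the modified equation with $|u|\le R$ has $|u_x|<K$. Otherwise there is an interval on which $u_x$ has one sign and $|u_x|$ runs from $0$ to $K$ without exceeding $K$. On that interval
\[
\int_0^K\frac{s\,ds}{\gamma_R(s)}\le\int\frac{|u_x|\,|u_{xx}|}{\gamma_R(|u_x|)}\,dx\le\int|u_x|\,dx\le2R,
\]
a contradiction. So a modification changes neither the skeleton nor the solutions in the class.

In general, cut $g$ off to have compact support, and put $(q,p)=(u,u_x)$. Under (h2), instead replace $L$ by
\[
\chi(v)L(x,\beta(u),v)+C_0\,\xi(v).
\]
Here $\beta$ is the identity on $[-R,R]$ and is constant near $\pm\infty$. The cutoff $\chi$ equals $1$ on $|v|\le K+1$. The convex function $\xi$ vanishes on $|v|\le K$ and has $\xi''=1$ for $|v|\ge K+1$. For large $C_0$ this Lagrangian is uniformly convex, and we pass to its Hamiltonian system.

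In both cases we obtain a planar system with bounded derivative in $(q,p)$, for which $\partial q_x/\partial p$ has a positive lower bound. On intervals of length $1/d$, with $d$ large, the linearized equation shows that:
\begin{itemize}
\item the Dirichlet problem has a unique solution, which is $C^1$ in the data;
\item two distinct solutions meet at most once, and transversally;
\item the initial momentum increases with the right endpoint, and the final momentum decreases with the left endpoint.
\end{itemize}
Thus each $u\in E$ defines a broken solution. Let $\R_i$ be the jump of its momentum at site $i$. This defines a parabolic flow whose equilibria are the unbroken solutions. Under (h2) it is the negative gradient flow of the action of the broken solution.

If $u$ is regular, all crossings of its broken solution are transverse, with one-sided slopes of equal sign at the grid points. Mollifying the free strands therefore gives a braid, and this can be done continuously along paths of regular points. For a smooth representative $\uu$ and large $d$, the broken solution through its grid values is close to $\uu$ in the Lipschitz norm. So points of $C$ give braids in $\{\uu\rel\vv\}$. In particular $C$ is bounded, and its equilibria are solutions in that class.

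Finally, $C$ is a finite union of convex cells. A collapsed point of $\overline C$ would therefore be the endpoint of a path in $C$. Mollifying along this path, with width tending to zero, would contradict properness. \qed

\section{The normal form}\label{a:nf}

We prove Lemma~\ref{model}. The construction adapts the standard forms of \cite{JG,CC1}, with a slowing-down near singularities in the spirit of \cite{GK}.

\smallskip\noindent{\em The local model.}
In coordinates $(\rho,\theta)$ with area form $d\rho\wedge d\theta$, consider the Hamiltonian $c(\rho)\sin p\theta$, where $p\ge1$ is an integer. Its flow commutes with rotations by multiples of $2\pi/p$. Suppose $c,c'>0$. Then
\[
\frac{d}{dt}\cos p\theta=-p\,c'(\rho)\sin^2p\theta ,
\]
and $\rho$ is strictly monotone where $\sin p\theta=0$. So the time-one map, composed with such a rotation, has no periodic point in this region.

\smallskip\noindent{\em Construction.}
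Near infinity $T$ is a hyperbolic linear map with positive eigenvalues. In suitable symplectic polar coordinates it is the local model with $p=2$ and $c$ linear. Let $D=\{\rho\le\rho_1\}$ contain $P$ in its interior. Change $c$ so that it vanishes for $\rho\le\rho_1$, has $c'>0$ for $\rho>\rho_1$, and is unchanged for large $\rho$. This defines $\varphi$ outside $D$, with no periodic points there. The remaining part of $T$ is a mapping class of $(D,P)$ relative to $\partial D$.

By the Nielsen--Thurston theorem \cite{Thu,FLP}, this class has a representative of the following kind. It preserves a finite family of disjoint essential closed annuli in $D\setminus P$, including a collar of $\partial D$. The complementary {\em pieces}, punctured at $P$, have negative Euler characteristic. The first return map of each piece is periodic or pseudo-Anosov.

On a periodic piece take a smooth map of finite order with an invariant area form. It is a rigid rotation in collar coordinates at the boundary.

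On a pseudo-Anosov piece take the affine map of the invariant flat structure. Near a singularity, marked point or boundary circle with $p$ prongs, it is the local model with $c$ linear, composed with a rotation. Here $\rho$ is proportional to the square of the flat distance. On a short interval $[0,\eta]$ replace $c$ by a smaller function which is flat at $0$ and has $c'>0$ for $\rho>0$. The map becomes smooth, and it is a rigid rotation to infinite order at $\rho=0$. For small $\eta$, an orbit which meets the modified region stays in these charts for $\max n_j$ iterates. So the relevant periodic points with $\rho>0$ are those of the affine map.

No annulus has its two sides exchanged, because the exterior of $D$ is invariant. On each annulus we take the first return map to be $(\rho,\theta)\mapsto(\rho,\theta+h(\rho))$. We choose $h$ either constant or with $h'\neq0$ in the interior, and with $h'$ flat at the ends. Its end values match the neighboring rotations and give the required amount of twisting.

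This yields a smooth $\varphi$, isotopic to $T$ relative to $P$ with compact support. It preserves a smooth area form, which we can arrange to be standard outside $D$ and to give $D$ its standard area. By Moser's argument \cite{Mos} we may conjugate this form to the standard one, relative to $P$ and with compact support. The same argument makes the isotopy of $\psi=T^{-1}\varphi$ area-preserving.

\smallskip\noindent{\em Proof of (1).}
The components of $\Fix\varphi^l$ are finitely many, and of four kinds:
\begin{itemize}
\item isolated points;
\item circles inside annuli, with $\nu=1$;
\item boundary circles of annuli, with $\nu=2$;
\item unions of pointwise fixed pieces and annuli, with $\nu=2$.
\end{itemize}
All the circles involved enclose points of $P$. This gives (1).

\smallskip\noindent{\em Proof of (2).}
The lifts of the pieces, of the closed annuli and of the exterior are the vertices of a tree. The lifts of the exterior are leaves and contain no fixed points. Suppose $\tilde\varphi$ fixes two distinct points or cusps. Then it preserves every vertex on the path between them. In each piece on this path it preserves two distinct objects, each of which is an interior point, a cusp or a boundary line.

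Such a piece cannot be pseudo-Anosov. The two objects would give distinct points in the completion of the lifted flat surface, both fixed by a lift of the affine map. The unique geodesic between them is a finite chain of straight segments, and each of these segments would be preserved. This is impossible for an affine map with eigenvalues of modulus different from one.

So the piece is periodic, and we may regard $\tilde\varphi$ on it as a hyperbolic isometry. Some power of $\tilde\varphi$ is a deck transformation preserving both objects, and is therefore trivial. Thus $\tilde\varphi$ has finite order. A nontrivial rotation preserves only one such object, so $\tilde\varphi$ is the identity on the piece.

In each annulus on the path, $\tilde\varphi$ has the form $(\rho,\theta)\mapsto(\rho,\theta+\tilde h(\rho))$ with $\tilde h$ monotone. The function $\tilde h$ vanishes where the path enters and where it leaves, and hence in between. The two given points are therefore joined by fixed points of $\varphi^l$. \qed

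\end{document}
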